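# Optimal quantum feedback exists for almost every initial state, but not for all

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouten and van Handel proved the separation principle of quantum control under two hypotheses that they left open: that the Bellman equation has a classical solution, and that the resulting closed loop is well defined. We remove both for finite-dimensional systems in which the control enters the drift affinely and has a strongly convex cost. From every initial state, every optimal control is given by one memoryless function of the filter. From almost every initial state, the closed loop has a unique strong solution, and its control is optimal, càdlàg and stable under small errors. The restriction to almost every state is necessary: we construct a qubit with smooth coefficients and quadratic control cost that has no optimal control adapted to the measurement record. The positive results hold for general controlled jump diffusions, without nondegeneracy of the noise or convexity in the state.

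## 1. Introduction

The separation principle says that an optimal controller can be built by running a filter and applying a memoryless function to its output. Bouten and van Handel [1] proved this for quantum systems, assuming a classical solution of the Bellman equation and a closed loop that produces an admissible control. Admissible means càdlàg and adapted to the measurement record. They asked when these assumptions hold.

The first assumption fails already for a standard qubit model (Remark 5). The second is delicate, because filters are typically degenerate diffusions and optimal feedback laws can be discontinuous. A weak solution of the closed-loop equation is not enough, since its control need not be a function of the record.

**Previous results.**

- *Filters.* Verification theorems can certify a given quantum protocol [2]. Classical methods apply to special measurement schemes that make the filter nondegenerate [3]. Chalal, Amini, Amini and Laurière [4] prove a dynamic programming principle and derive the Bellman equation formally. For the classical Wonham filter, Confortola and Fuhrman [5] characterize the value as a viscosity solution, and construct optimal feedback when a classical solution exists.
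- *Weak existence.* Fleming and Pardoux [6] obtained optimal controls by enlarging the class to controls that need not be adapted to the observations. Optimal Markov controls exist for degenerate diffusions in the same weak sense [7, 8]. See the survey [9].
- *Strong existence.* This is known for nondegenerate noise (see [9]), and under conditions such as convexity that make the value function $C^{1,1}$ [10]. The closest result without either property is due to Cardaliaguet and Souganidis [11]. They allow random coefficients, but require additive noise and a Hamiltonian $\frac12a|p|^2+b\cdot p$ with scalar $a>0$. They suspect that the latter restriction is unnecessary. Quantum filters satisfy neither condition.
- *Counterexamples.* Strong solvability can fail when the control acts on the noise coefficient of the state or of the filter [12, 13].

**What is new.** The main result, Theorem 2, gives strong existence, uniqueness and stability of the optimal feedback for almost every initial point. The noise may be multiplicative and arbitrarily degenerate, and the control may act in any set of directions. To my knowledge this is also new for classical diffusions and for the Wonham filter. Corollary 3 is the resulting quantum separation theorem. Theorem 4 shows that the exceptional set cannot be removed, even though the control acts only on the drift.

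The idea is that second differences of the value function, transported by an optimal control, form a supermartingale. This makes the feedback Lipschitz in probability at each fixed scale around the optimal path. Counting scales then gives uniqueness. This is a stochastic counterpart of the propagation of differentiability along optimal trajectories in deterministic control [14].

## 2. Results

### 2.1 The general problem

Fix $T>0$ and a nonempty compact convex set $U\subset\mathbb R^m$. On $\mathbb R^n$ consider

$$dX_t=\big(a(t,X_t)+b(t,X_t)u_t\big)dt+\sum_kc_k(t,X_t)\,dY^k_t+\sum_l\big(\gamma_l(t,X_{t-})-X_{t-}\big)dN^l_t, \tag{1}$$

with $X_0=x$ and cost

$$J(x,u)=E\Big[\int_0^Tf(t,X_t,u_t)\,dt+g(X_T)\Big].$$

The sums are finite and may be empty. The $Y^k$ are Brownian motions and the $N^l$ are unit-rate Poisson processes, all independent.

A *control* is a progressively measurable $U$-valued process on any filtered space satisfying the usual conditions, on which $(Y,N)$ is adapted and has increments independent of the past. It is *strict* if it is adapted to the augmented filtration of $(Y,N)$. We identify controls that agree $dt\otimes P$-almost everywhere.

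Let $V(s,x)$ be the infimal cost from $X_s=x$ over controls adapted to the increments of $(Y,N)$ after time $s$.

We use the following hypotheses.

**(H1)** Write $x=(\theta,\xi)$, where either block may be absent. Each of $a$, $c_k$, $\gamma_l$ and the columns of $b$ has the form $(\Phi_1(t,\theta),\Phi_2(t,\theta)\xi)$ with $\Phi_1,\Phi_2$ continuous. The matrix $\Phi_2$, and the first and second $\theta$-derivatives of $\Phi_1$ and $\Phi_2$, are bounded and continuous.

**(H2)** The functions $f(t,x,v)$ and $g(x)$ are $C^2$ in $(x,v)$. They and these derivatives are jointly continuous, and grow polynomially in $x$, uniformly over $t$ and $v\in U$.

Let $\kappa(x)$ be the least eigenvalue of $D_v^2f(t,x,v)$, minimized over $t\in[0,T]$ and $v\in U$. It is continuous, so $O=\{\kappa>0\}$ is open. Fix a set $K\subset\mathbb R^n$ of initial points.

**(H3)** For every $x\in K$ and every control, $\inf_t\kappa(X_t)\ge0$ a.s.

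**(H4)** For every $x\in K$ and every control, $\inf_t\kappa(X_t)>0$ a.s. Also, each $D_x\gamma_l$ is everywhere invertible.

For an ordinary diffusion whose cost is strongly convex in the control, (H3) and (H4) hold with $K=O=\mathbb R^n$.

By Lemma 7 below, $V(t,\cdot)$ is locally semiconcave, and its superdifferential $\partial V(t,x)$ has Borel selections. Fix any such selection $p(t,x)$. Put

$$\mathcal H(t,x,p,v)=f(t,x,v)+p\cdot b(t,x)v,$$

$$\varphi(t,x)=\operatorname*{argmin}_{v\in U}\mathcal H(t,x,p(t,x),v)\qquad(x\in O). \tag{2}$$

Off $O$, let $\varphi$ be a fixed element of $U$. The *closed-loop equation* is (1) with $u_t=\varphi(t,X_t)$.

**Theorem 1 (every initial point).** *Assume (H1)–(H3) and let $x\in K$.*

(a) *The infimum of $J(x,\cdot)$ over all controls equals $V(0,x)$ and is attained.*

(b) *Every optimal control satisfies $u_t=\varphi(t,X_t)$, $dt\otimes P$-a.e. on $\{X_t\in O\}$.*

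Part (a) is classical in substance [6, 8] and is included for completeness.

Call $x$ *regular* if, for each coordinate vector $e_i$,

$$\limsup_{r\downarrow0}\ r^{-2}\big[2V(0,x)-V(0,x+re_i)-V(0,x-re_i)\big]<\infty.$$

For nonnegative random variables $R(r)$, write $R(r)=O_P(r)$ if

$$\lim_{\lambda\to\infty}\limsup_{r\downarrow0}P(R(r)>\lambda r)=0.$$

This property is unchanged under an equivalent change of probability measure.

**Theorem 2 (almost every initial point).** *Assume (H1)–(H4). Lebesgue-almost every point of $\mathbb R^n$ is regular. For every regular $x\in K$ the following hold.*

(a) *The closed-loop equation has a strong solution $X$, unique pathwise and in law. The strict control $u_t^*=\varphi(t,X_t)$ is the unique optimal control.*

(b) *Almost surely, $V(t,\cdot)$ is differentiable at $X_t$ for all $t$. The control $u^*$ is càdlàg and can jump only when $N$ does.*

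(c) *Let $X^\varepsilon$ be driven by the same noise and by a control $u^\varepsilon$, starting from a point $x^\varepsilon$ with $|x^\varepsilon-x|\le\varepsilon$. Suppose that for all $t$, $u^\varepsilon_t$ is within $\varepsilon$ of the convex hull of $\{\varphi(t,y):|y-X^\varepsilon_t|\le\varepsilon\}$. Then, as $\varepsilon\downarrow0$,*

$$\sup_t|X^\varepsilon_t-X_t|+\sup_t|u^\varepsilon_t-u_t^*|=O_P(\varepsilon),\qquad J(x^\varepsilon,u^\varepsilon)\to V(0,x).$$

(d) *Let $\mu(t,x,v)$ be bounded and Borel, and Lipschitz on compact subsets of $O\times U$ uniformly in $t$. Put $W_t=Y_t-\int_0^t\mu(s,X_s,u^*_s)\,ds$. Then $(W,N)$ and $(Y,N)$ generate the same augmented filtration.*

Part (c) covers estimation errors, actuator errors and mollification of $\varphi$.

### 2.2 Quantum systems

The reference probability method expresses a quantum control problem in terms of the linear filter [1]. We take this as our model, with several channels and a vector $\theta$ of apparatus settings:

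$$\begin{aligned}d\sigma_t={}&\Big(-i\Big[H_0+\sum_ju^j_tH_j,\sigma_t\Big]+\mathcal K\sigma_t-\tfrac12\{\mathcal K^*(I),\sigma_t\}\Big)dt\\&+\sum_k(L_k\sigma_t+\sigma_tL_k^*)\,dY^k_t+\sum_l(\mathcal J_l\sigma_{t-}-\sigma_{t-})(dN^l_t-dt),\\ d\theta_t={}&\Gamma u_t\,dt.\end{aligned} \tag{3}$$

Here $\sigma_t$ is a Hermitian $d\times d$ matrix, $\sigma_0=\rho_0$ is a density matrix, the $H_j$ are Hermitian, and $\Gamma$ is a constant matrix. Also

$$\mathcal K=\sum_kL_k(\cdot)L_k^*+\sum_l\mathcal J_l+\mathcal U,$$

where the completely positive maps $\mathcal J_l$ and $\mathcal U$ describe photon counters and unobserved channels. Detection is *efficient* if $\mathcal U=0$ and each $\mathcal J_l$ has the form $M_l(\cdot)M_l^*$.

The cost is

$$E\Big[\int_0^T\operatorname{tr}\big(\sigma_tC(t,\theta_t,u_t)\big)dt+\operatorname{tr}\big(\sigma_TC_T(\theta_T)\big)\Big],$$

with $C$ and $C_T$ Hermitian. All operators may depend on $(t,\theta)$. They and their derivatives up to order two in $\theta$ (for $C$, in $(\theta,v)$ with $v\in U$) are bounded and continuous. We assume that $D^2_v\operatorname{tr}(\rho C)$ is positive definite for every density matrix $\rho$. An example is $C=C_0+\lambda|v|^2I$ with any $\lambda>0$.

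It is standard that $\sigma_t\ge0$ and that $\operatorname{tr}\sigma_t$ is a martingale [15]. The physical probability is $\operatorname{tr}\sigma_T\,dP$, the record is $(Y,N)$, and the filter is $\rho_t=\sigma_t/\operatorname{tr}\sigma_t$. The admissible controls of [1] are the strict càdlàg controls.

Hamiltonian feedback is the case where $\theta$ is absent. The variable $\theta$ allows adaptive measurement, in which one controls the rate of change of a setting such as the local oscillator phase.

**Corollary 3 (quantum separation theorem).** *There is a Borel function $\varphi(t,\theta,\rho)$ with the following properties.*

(a) *From every initial state, every optimal control equals $\varphi(t,\theta_t,\rho_t)$ for almost every $t$, with physical probability one.*

(b) *Suppose the linear maps $\mathcal J_l$ are invertible, which is vacuous for homodyne and heterodyne detection. Then all conclusions of Theorem 2 hold for almost every $(\theta_0,\rho_0)$. In particular, the closed loop is well posed and produces the unique optimal admissible control. The innovations*
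$$Y^k_t-\int_0^t\operatorname{tr}\big((L_k+L_k^*)\rho_s\big)ds,$$
*together with $N$, generate the observation filtration.*

(c) *If detection is also efficient, the same holds for almost every $\theta_0$ and almost every pure initial state, with the state vector in place of $\sigma$.*

*Proof.* System (3) satisfies (H1)–(H3), with $\xi=\sigma$ ranging over all Hermitian matrices and $K=\{\sigma\ge0,\ \sigma\ne0\}$. The function $V$ is positively homogeneous of degree one in $\sigma$. Choose $p$ on $\{|\sigma|=1\}$, where $|\cdot|$ is the Hilbert–Schmidt norm, and extend it by scaling. Then $\varphi$ is invariant under positive scaling of $\sigma$, and Theorem 1 gives (a).

If the $\mathcal J_l$ are invertible, the linear propagator of $\sigma$ has a.s. bounded inverse, as in Lemma 6 below. So (H4) holds. The regular set is invariant under positive scaling of $\sigma$, so it contains almost every $(\theta_0,\rho_0)$. For the innovations, take
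$$\mu_k=\frac{\operatorname{tr}((L_k+L_k^*)\sigma)}{\max(\operatorname{tr}\sigma,|\sigma|)}\qquad(\sigma\ne0).$$
The denominator equals $\operatorname{tr}\sigma$ when $\sigma\ge0$. This proves (b).

In the efficient case, under any control, $\sigma_t=\psi_t\psi_t^*$ where

$$\begin{aligned}d\psi_t={}&\Big(-iH_0-i\sum_ju_t^jH_j-\tfrac12\sum_kL_k^*L_k-\tfrac12\sum_l(M_l^*M_l-I)\Big)\psi_t\,dt\\&+\sum_kL_k\psi_t\,dY_t^k+\sum_l(M_l-I)\psi_{t-}\,dN_t^l.\end{aligned}$$

This system satisfies (H1)–(H4) with $\xi=\psi$ and $K=\{\psi\ne0\}$. Its value function is $V(t,\theta,\psi\psi^*)$. By the chain rule, $\varphi(t,\theta,\psi\psi^*)$ is a law of the form (2) for it. Theorem 2 and homogeneity give (c). ∎

Two further applications follow directly. Coherent feedback, as in [1], is Hamiltonian feedback with the record shifted by $\int2\operatorname{Re}u_t\,dt$, so Theorem 2(d) covers it. Theorem 2 also applies to the unnormalized Wonham filter when the transition rates are affine in the control, the observation function is uncontrolled, and the costs are strongly convex in the control. There it gives a unique strict optimal control for almost every prior.

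**Theorem 4 (sharpness).** *There are qubit systems of the form (3), with no $\theta$, with coefficients that are $C^\infty$ in time, and with $U=[-1,1]$ and $C=\frac12v^2I$, having the following properties.*

(a) *The first has a single homodyne channel. From one pure initial state it has no optimal strict control.*

(b) *The second also has a counter whose map $\mathcal J$ is not always invertible. It has no optimal strict control from any initial state.*

Step controls are dense among strict controls, so the infimum over admissible controls is not attained either. Thus neither "almost every" nor invertibility can be dropped from Corollary 3.

**Remark 5.** Let $P_1,P_2,P_3$ be the Pauli matrices. Take $L=P_3$, $H_0=0$, $H_1=P_2/2$, $U=[-1,1]$, $C=\lambda v^2I$ and $C_T=P_3$. From the north pole, conjugation by $P_3$ shows that $u$ and $-u$ have equal cost. For small $\lambda$, the control $u\equiv1$ beats $u\equiv0$. So the optimal control is not unique.

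By Theorem 2 for the state vector, the value function is not $C^2$. A classical solution of the Bellman equation would give a Lipschitz feedback, and would equal $V$ by verification. Hence the hypothesis of [1] fails for this model, while Corollary 3 applies.

## 3. Preliminaries

We assume (H1) and (H2) from now on. The symbol $w(x)$ denotes a bound of the form $C(1+|x|)^C$. It is independent of the control and may change from line to line. For a process $R$, put $\|R\|_q=(E\sup_t|R_t|^q)^{1/q}$.

Write $X^{x,u}$ for the solution of (1) started from $x$ at time $s$. Let $Z$ solve the linearization of (1) along $X^{x,u}$, with $u$ held fixed and $Z_s=I$.

**Lemma 6.** *For $q\ge2$ and $|h|\le1$,*

$$\|X^{x,u}\|_q+\|Z\|_q\le w(x),\qquad E|X_t^{x,u}-x|^2\le w(x)(t-s),$$

$$\|X^{x+h,u}-X^{x,u}-Zh\|_q\le w(x)|h|^2, \tag{4}$$

$$\|X^{x,u}-X^{x,u'}\|_q\le w(x)\Big\|\int_s^T|u_t-u_t'|\,dt\Big\|_{L^{2q}}. \tag{5}$$

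*If each $D_x\gamma_l$ is invertible, then $\sup_t|Z_t^{-1}|<\infty$ a.s.*

*Proof.* These are the usual Burkholder–Davis–Gundy and Gronwall estimates. Apply them first to $\theta$, whose coefficients have bounded first and second derivatives.

The $\xi$-component of each quantity then solves a linear equation with bounded coefficients. Its forcing term is controlled by Hölder's inequality and the preceding estimates. For example, in (4) the forcing is bounded by
$$C\big(|\Delta\theta|^2|\xi|+|\Delta\theta||\Delta\xi|+|R_\theta||\xi|\big),$$
where $\Delta$ denotes the difference of the two solutions and $R_\theta$ is the $\theta$-component of the remainder.

Finally, $\det Z$ is the stochastic exponential of a continuous semimartingale, multiplied by one factor $\det D_x\gamma_l$ for each of the finitely many jumps. So it is a.s. bounded away from zero. ∎

**Lemma 7.**

(a) *$V$ is continuous, $|V(t,x)|\le w(x)$, and $|V(t,x+h)-V(t,x)|\le w(x)|h|$ for $|h|\le1$. On each ball, $V(t,\cdot)-C|\cdot|^2$ is concave for some $C$ independent of $t$. The sets $\partial V(t,x)$ are nonempty and have closed graph in $(t,x,p)$. For $p\in\partial V(t,x)$, we have $|p|\le w(x)$ and*

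$$V(t,y)\le V(t,x)+p\cdot(y-x)+(w(x)+w(y))|y-x|^2. \tag{6}$$

(b) *For every $x\in\mathbb R^n$ and every control $u$, the process*

$$S_t(x,u)=\int_s^tf(r,X^{x,u}_r,u_r)\,dr+V(t,X_t^{x,u})$$

*is a càdlàg submartingale. Hence, for $s=0$, we have $J(x,u)\ge V(0,x)$, with equality exactly when $S(x,u)$ is a martingale.*

*Proof.* By Lemma 6 and (H2), the cost of a fixed control is bounded by $w(x)$. Its first differences are bounded by $w(x)|h|$, and its second differences by $w(x)|h|^2$. Taking the infimum gives the first two bounds in (a), and

$$V(t,x+h)+V(t,x-h)-2V(t,x)\le w(x)|h|^2.$$

This gives semiconcavity, nonemptiness of $\partial V$, the bound on $p$, and (6).

Fix $s<t$, $v\in U$ and $\varepsilon>0$. The local Lipschitz bounds are uniform in the control. So we can partition $\mathbb R^n$ into countably many Borel sets, on each of which one control is $\varepsilon$-optimal from time $t$. Use $v$ on $[s,t]$, followed by the control selected by $X_t$. Letting $\varepsilon\to0$ gives $V(s,x)\le ES_t(x,v)$.

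By independence of increments, this also holds conditionally on the past at time $s$, with $x$ and $v$ measurable with respect to that past. So $S$ is a submartingale for step controls. Any control is a $dt\otimes P$-limit of step controls, and (5) extends the property to all controls.

For any control, $ES_t$ therefore lies between $V(s,x)$ and the cost of that control. Lemma 6 gives $|ES_t-V(t,x)|\le w(x)\sqrt{t-s}$. Thus
$$|V(s,x)-V(t,x)|\le w(x)\sqrt{t-s}.$$
So $V$ is continuous and $S$ is càdlàg. The closed graph property follows from (6). ∎

A compact-valued map with closed graph and locally bounded values has Borel selections, as used in (2).

Let $v,v'$ minimize $\mathcal H(t,x,p,\cdot)$ and $\mathcal H(t',x',p',\cdot)$ on $U$, where $x,x'\in O$. Adding the two first-order optimality conditions gives

$$\kappa(x)|v-v'|\le|D_v\mathcal H(t,x,p,v')-D_v\mathcal H(t',x',p',v')|. \tag{7}$$

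So the minimizer is continuous in $(t,x,p)$. It is also locally Lipschitz in $(x,p)\in O\times\mathbb R^n$, uniformly in $t$.

## 4. Proof of Theorem 1

**(a)** Take strict controls $u^j$ with $J(x,u^j)\to V(0,x)$, and put $A^j_t=\int_0^tu_s^j\,ds$. These paths are uniformly Lipschitz, so along a subsequence $(A^j,Y,N)$ converges in law to some $(A,Y,N)$.

Independence of the future noise increments from the past passes to the limit. Also $u=\dot A$ takes values in $U$, by convexity. So $u$ is a control.

We use the Kurtz–Protter stability theorem [16, Theorem 5.4]. In the case needed here it says the following. Suppose the driving semimartingales converge in law, and the quadratic variations of their martingale parts and the total variations of their drifts are bounded in mean. Suppose the coefficients are continuous, and the limiting equation has a global, locally unique solution. Then the solutions converge in law jointly with the drivers.

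By Skorokhod representation we may therefore assume that, a.s., $X^j\to X$ in the Skorokhod topology and $u^j\to u$ weakly in $L^2[0,T]$. By (H3), $f(t,X_t,\cdot)$ is convex on $U$, so

$$\int_0^Tf(t,X_t,u_t)\,dt\le\liminf_j\int_0^Tf(t,X_t,u^j_t)\,dt=\liminf_j\int_0^Tf(t,X^j_t,u^j_t)\,dt.$$

Also $g(X^j_T)\to g(X_T)$. The costs are uniformly integrable by Lemma 6, so $J(x,u)\le V(0,x)$. Lemma 7(b) gives the reverse inequality for every control.

**(b)** Let $u$ be optimal, with trajectory $X$. Put $p_t=p(t,X_t)$. Let $v_t=\varphi(t,X_t)$ when $X_t\in O$, and $v_t=u_t$ otherwise.

For $0<\eta\le t\le T$, let $\tilde u$ equal $v$ on $[t-\eta,t]$ and $u$ elsewhere, and let $\tilde X$ be its trajectory. By (5), $\|\tilde X-X\|_q\le C_q\eta$. Subtracting the two state equations gives

$$\tilde X_t-X_t=\int_{t-\eta}^tb(s,X_s)(v_s-u_s)\,ds+R.$$

The remainder $R$ consists of $ds$, $dY$ and $dN$ integrals over $[t-\eta,t]$, whose integrands are $O(\eta)$ in $L^2$. Hence $E|R|^2\le C\eta^3$.

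By Lemma 7(b), $ES_t(x,\tilde u)\ge V(0,x)=ES_t(x,u)$. Using (6), we obtain, uniformly in $t$,

$$0\le E\int_{t-\eta}^t\big[\mathcal H(s,X_s,p_t,v_s)-\mathcal H(s,X_s,p_t,u_s)\big]ds+C\eta^{3/2}.$$

Integrate over $t\in[\eta,T]$, divide by $\eta$, and let $\eta\downarrow0$. By Lebesgue differentiation, $\eta^{-1}\int_s^{s+\eta}p_t\,dt\to p_s$ for almost every $s$. Since $\mathcal H$ is affine in $p$, dominated convergence gives

$$0\le E\int_0^T\big[\mathcal H(s,X_s,p_s,v_s)-\mathcal H(s,X_s,p_s,u_s)\big]ds.$$

The integrand is nonpositive, and strictly negative wherever $u_s\ne v_s$. Hence $u=v$ almost everywhere. ∎

## 5. The feedback is Lipschitz in probability along the optimal path

Assume (H1)–(H4). Let $x\in K$ be regular. Let $u$ be an optimal control given by Theorem 1, with trajectory $X$. Define

$$\omega(r)=\sup\big\{|p-p'|:\ t\le T,\ z\in\{X_t,X_{t-}\},\ |y-z|\le r,\ p\in\partial V(t,z),\ p'\in\partial V(t,y)\big\},$$

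$$\omega_\varphi(r)=\sup\big\{|\varphi(t,y)-\varphi(t,X_t)|:\ t\le T,\ |y-X_t|\le r\big\}.$$

Both are universally measurable functions of the path $X$, by the projection theorem.

**Proposition 8.** *We have $\omega(r)=O_P(r)$ and $\omega_\varphi(r)=O_P(r)$.*

*Proof.* **Step 1: a supermartingale.** Fix $i$ and a small $r>0$. Apply the same control process $u$ from three initial points, and set

$$\Delta_t=2S_t(x,u)-S_t(x+re_i,u)-S_t(x-re_i,u).$$

By Lemma 7(b), $S(x,u)$ is a martingale and $S(x\pm re_i,u)$ are submartingales. This does not require $x\pm re_i\in K$. Hence $\Delta$ is a càdlàg supermartingale.

Regularity gives $\Delta_0\le Cr^2$. The variable $\Delta_T$ involves only $f$ and $g$, so (4) and (H2) give $E|\Delta_T|\le Cr^2$. The maximal inequality for supermartingales yields

$$P\Big(\sup_t\Delta_t\ge\lambda r^2\Big)\le\frac{\Delta_0+E\Delta_T^-}{\lambda r^2}\le\frac C\lambda.$$

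By (4) and (H2), the running-cost part of $\Delta$ is $O(r^2)$ in $\|\cdot\|_1$. By (4) and the Lipschitz bound on $V$, so is the error made in replacing $V(t,X_t^{x\pm re_i,u})$ by $V(t,X_t\pm rZ_te_i)$.

Consequently there are random variables $\Lambda_r\ge0$, with $P(\Lambda_r>\lambda)\le C/\lambda$ for all small $r$, such that

$$2V(t,X_t)-V(t,X_t+rZ_te_i)-V(t,X_t-rZ_te_i)\le\Lambda_rr^2 \tag{8}$$

for all $t$ and $i$. By continuity of $V$, (8) also holds with $(X_{t-},Z_{t-})$ in place of $(X_t,Z_t)$.

**Step 2: from second differences to supergradients.** Let $(z,Z)$ stand for $(X_t,Z_t)$ or $(X_{t-},Z_{t-})$. By Lemmas 6 and 7 there is a finite random variable $M\ge1$, not depending on $t$ or $r$, with two properties: $|Z^{-1}|\le M$, and $h\mapsto M|h|^2-V(t,z+Zh)$ is convex on the unit ball.

For $p\in\partial V(t,z)$, put

$$G(h)=V(t,z)+p\cdot Zh-V(t,z+Zh)+M|h|^2.$$

This function is convex, vanishes at $0$, and has $0$ as a subgradient there. So $G\ge0$. By (8),

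$$G(re_i)+G(-re_i)\le(\Lambda_r+2M)r^2.$$

Thus $0\le G\le(\Lambda_r+2M)r^2$ on the convex hull of the points $\pm re_i$. This hull contains the ball of radius $r/\sqrt n$. It follows that every subgradient of $G$ at a point $|h|\le r/(2\sqrt n)$ has norm at most $2\sqrt n(\Lambda_r+2M)r$.

Now let $|y-z|\le r/(2\sqrt nM)$ and $p'\in\partial V(t,y)$. Put $h=Z^{-1}(y-z)$. Then $Z^{\mathsf T}(p-p')+2Mh$ is a subgradient of $G$ at $h$, so

$$|p-p'|\le M\big(2\sqrt n(\Lambda_r+2M)+M\big)r.$$

For each constant $M_0$, we conclude that on $\{M\le M_0\}$,

$$\omega\big(r/(2\sqrt nM_0)\big)\le C_{M_0}(1+\Lambda_r)r.$$

Since $P(M>M_0)\to0$ as $M_0\to\infty$, this proves $\omega(r)=O_P(r)$.

**Step 3: the feedback.** By (H4), the closure of the path of $X$ is a compact subset of $O$. So (7) gives $\omega_\varphi(r)\le C'(r+\omega(r))$ for $r\le r'$, with random $C'<\infty$ and $r'>0$. Hence $\omega_\varphi(r)=O_P(r)$. ∎

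## 6. Proof of Theorem 2

Proposition 8 controls each scale separately. It does not bound $\sup_r\omega_\varphi(r)/r$, so Gronwall's lemma does not apply. We use instead a probabilistic version of the argument behind Osgood's uniqueness criterion.

**Lemma 9.** *Replace the drift in (1) by a function $\beta(t,x,v)$ that is Lipschitz on compact subsets of $O\times U$, uniformly in $t$. Let $X$ solve the resulting closed-loop equation. Suppose that its path a.s. has compact closure in $O$, and that $\omega_\varphi(r)=O_P(r)$.*

*Let $(X^\varepsilon,u^\varepsilon)$ solve the same state equation on the same filtered space, and satisfy the hypotheses of Theorem 2(c). Then $\sup_t|X^\varepsilon_t-X_t|=O_P(\varepsilon)$.*

*In particular, any closed-loop solution on this space with the same initial point and noise equals $X$.*

*Proof.* Fix $\alpha>0$. Choose a compact $Q\subset O$ whose exit time $\zeta=\inf\{t:X_t\notin Q\}$ satisfies $P(\zeta=\infty)\ge1-\alpha$.

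Let $\ell\ge1$ be a Lipschitz constant for $\beta$, $c_k$ and $\gamma_l$ on a compact neighbourhood $Q'\subset O$ of $Q$. Put

$$B=\ell+2,\qquad\delta_t=X^\varepsilon_t-X_t,\qquad\tau_r=\inf\{t:|\delta_t|\ge r\}.$$

We claim that there are $\eta,r_0>0$ such that, whenever $\varepsilon\le r\le r_0$,

$$P\big(\zeta=\infty,\ \tau_{Br}\le T\wedge(\tau_r+\eta)\big)\le\alpha. \tag{9}$$

Take $r_0$ so small that $Q'$ contains the $Br_0$-neighbourhood of $Q$. On the event in (9) we have $|\delta_{\tau_r}|\le\ell r$. Indeed, $|\delta_0|\le r$, and a jump multiplies $|\delta|$ by at most $\ell$. So $\delta$ changes by at least $2r$ on $(\tau_r,\tau_{Br}]$.

Before $\tau_{Br}$, the two controls differ by at most $r+\omega_\varphi((B+1)r)$. So the drift contributes at most

$$\eta\ell\big[(B+1)r+\omega_\varphi((B+1)r)\big].$$

If $\eta$ and $r_0$ are small, this is at most $r$ outside an event of probability $\alpha/2$.

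Next consider the $dY$ and $dN$ integrals over $(\tau_r,\ \tau_{Br}\wedge(\tau_r+\eta)\wedge\zeta\wedge T]$. Their integrands are bounded by $(\ell+1)Br$, so for $\eta\le1$ their sum has second moment at most $Cr^2\eta$. Its size reaches $r$ with probability at most $C\eta$, which is at most $\alpha/2$ for small $\eta$. This proves (9).

Fix an integer $k\ge2T/\eta$, and let $\varepsilon\le r_0B^{-k}$. Suppose that $\zeta=\infty$ and $\tau_{B^k\varepsilon}\le T$. The $k$ gaps

$$\tau_{B^{i+1}\varepsilon}-\tau_{B^i\varepsilon},\qquad0\le i<k,$$

then sum to at most $T$. So at least $k/2$ of them are at most $\eta$. That is, at least $k/2$ of the events in (9) with $r=B^i\varepsilon$ occur.

The expected number of these events is at most $k\alpha$. By Markov's inequality,

$$P\Big(\sup_t|\delta_t|>B^k\varepsilon\Big)\le\alpha+2\alpha.$$

Since $B^k$ does not depend on $\varepsilon$, this proves the first assertion.

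An exact closed-loop solution satisfies the hypotheses for every $\varepsilon$. Letting $\varepsilon\to0$ and then $\alpha\to0$ gives the second. ∎

We now prove Theorem 2.

**Almost every point is regular.** On each line parallel to a coordinate axis, $V(0,\cdot)$ is locally a concave function plus a quadratic. By Lebesgue's theorem on monotone functions, it has a second-order expansion at almost every point of the line. Now apply Fubini's theorem.

**(a)** By Theorem 1 and (H4), the optimal trajectory $X$ of Section 5 is a weak solution of the closed-loop equation. By Proposition 8 it satisfies the hypotheses on $X$ in Lemma 9. Those hypotheses depend only on its law.

Let $X'$ be any other weak solution from $x$. We use the Yamada–Watanabe coupling ([17]; see [18] for jumps). It realizes any two weak solutions on one filtered space with the same noise, conditionally independent given that noise. The noise increments remain independent of the joint past. In this coupling, Lemma 9 gives $X'=X$.

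First take $X'$ to be a copy of $X$. Two conditionally independent copies can be equal only if $X$ is a measurable function of $(Y,N)$. The increments after time $t$ are independent of $X_t$ and the earlier noise, so $X_t$ depends only on the noise up to time $t$. Thus $X$ is a strong solution.

For general $X'$, the coupling shows that $X'$ is the same function of its own noise. This gives both forms of uniqueness. Every optimal control yields a closed-loop solution by Theorem 1(b), and therefore equals $u^*$.

**(b)** The function $\omega$ is monotone and is $O_P(r)$, so $\omega(0+)=0$ a.s. Hence $\partial V(t,X_t)$ and $\partial V(t,X_{t-})$ are singletons for all $t$. For a semiconcave function this means differentiability at those points.

Since $\partial V$ is locally bounded and has closed graph, $p(s,X_s)$ tends to $D_xV(t,X_t)$ as $s\downarrow t$, and to $D_xV(t,X_{t-})$ as $s\uparrow t$. The claim about $u^*$ follows from (7).

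**(c)** Lemma 9 gives the estimate for the states. For the controls, use Proposition 8 and

$$\sup_t|u^\varepsilon_t-u^*_t|\le\varepsilon+\omega_\varphi\Big(\varepsilon+\sup_t|X^\varepsilon_t-X_t|\Big).$$

The costs converge by uniform integrability.

**(d)** By Girsanov's theorem there is an equivalent probability under which $(W,N)$ is a Brownian–Poisson noise with increments independent of the past. Under it, $X$ solves the closed-loop equation driven by $(W,N)$, with drift
$$\beta=a+bv+\sum_k\mu_kc_k.$$
We still have $\omega_\varphi(r)=O_P(r)$. So the argument in (a) shows that $X$ is adapted to $(W,N)$, and hence so is $Y=W+\int\mu\,dt$. Conversely, $W$ is adapted to $(Y,N)$ by (a). ∎

## 7. Proof of Theorem 4

The qubit starts at the north pole and is rewarded for leaving it. Infinitely many weak control pulses accumulate at time zero. Each optimal pulse has a sign, and the noise between pulses multiplies this sign by a fresh fair coin. The signs then approximately solve Tsirelson's equation in discrete time [19, 20], which has no strong solution.

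### The system

Let $T=1$ and $t_n=2^{-n}$. For $n\ge1$, split $[t_n,t_{n-1}]$ into its first half $I_n$ and its second half $I_n'$. Note that $n$ decreases as time increases. Let $i_n\in\{1,2\}$ alternate with $n$.

We describe pure states by unit Bloch vectors in $\mathbb R^3$, and start from $e=e_3$. Let $R_\vartheta$ be the rotation by $\vartheta$ about $e$. Let $Q_n^\beta$ be the rotation of the $(e_{i_n},e)$-plane with
$$Q_n^\beta e=\cos\beta\,e+\sin\beta\,e_{i_n}.$$

Fix smooth functions $\chi_n\ge0$ of integral one, supported inside $I_n$. Fix a smooth real function $\nu$, flat at $0$, that vanishes on every $I_n$ and is not identically zero on any $I'_n$. Put

$$H_0=0,\qquad H_1(t)=\sum_n\pm\tfrac12\varepsilon_n\chi_n(t)P_{3-i_n},\qquad L(t)=-\tfrac i2\nu(t)P_3,\qquad C_T=P_3.$$

The signs are chosen to match the orientation of $Q_n^\beta$. We take $\varepsilon_1=1$. The other $\varepsilon_n\in(0,1]$ are chosen in Step 2.

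In this system $\operatorname{tr}\sigma_t=1$. The interval $I_n$ applies the rotation $Q_n^{\beta_n}$, and $I_n'$ applies $R_{\Theta_n}$, where

$$\beta_n=\varepsilon_n\int_{I_n}\chi_nu\,dt,\qquad\Theta_n=\int_{I_n'}\nu\,dY.$$

The $\Theta_n$ are independent, centred, nondegenerate Gaussian variables.

For $|\beta|\le\varepsilon_n$, let $k_n(\beta)$ be the least value of $\frac12\int_{I_n}u^2dt$ that produces the angle $\beta$. This function is continuous, even and convex, and vanishes only at $0$. So it is strictly increasing in $|\beta|$. Constant controls give $k_n(\beta)\le\beta^2/(8\varepsilon_n^2)$.

Define functions on $\mathbb R^3$ by $F_0(r)=-r_3$ and

$$G_n(r)=EF_{n-1}(R_{\Theta_n}r),\qquad F_n(r)=\max_{|\beta|\le\varepsilon_n}\big[G_n(Q_n^\beta r)-k_n(\beta)\big]. \tag{10}$$

By induction, $F_n$ and $G_n$ are convex, 1-Lipschitz, and even in each of $r_1$ and $r_2$. Dynamic programming over the last $n$ blocks gives $V(t_n,r)=-F_n(r)$ for unit vectors $r$.

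### Step 1: at the pole, every pulse is worth using

We claim that $F_n(e)>G_n(e)$ for all $n$, whatever the choice of $\varepsilon_2,\varepsilon_3,\dots$.

For $n=1$, this holds because $-\cos\beta-\beta^2/8>-1$ for small $\beta\ne0$.

Assume it for $n$. By symmetry, (10) has a maximizer $\beta>0$ at $r=e$. Put $c=k_n(\beta)/\beta>0$. For $0\le\alpha\le\beta$, we can use the angle $\beta-\alpha$ from $Q_n^\alpha e$. This gives

$$F_n(Q_n^\alpha e)\ge F_n(e)+k_n(\beta)-k_n(\beta-\alpha)\ge F_n(e)+c\alpha.$$

Write $i=i_n$ and $j=3-i$, and let $r$ be a unit vector near $e$. By convexity and evenness, $F_n(r)\ge F_n(|r_i|e_i+r_3e)$. The latter point is within $r_j^2$ of $Q_n^\alpha e$, where $\sin\alpha=|r_i|$. Hence

$$F_n(r)\ge F_n(e)+c|r_i|-r_j^2.$$

Apply this to $r=R_{\Theta_{n+1}}Q_{n+1}^{\beta'}e$ with $\beta'>0$ small. We get

$$F_{n+1}(e)\ge F_n(e)+c\sin\beta'\,E|\sin\Theta_{n+1}|-\beta'^2-\frac{\beta'^2}{8\varepsilon_{n+1}^2}.$$

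For small $\beta'$ the right side exceeds $F_n(e)=G_{n+1}(e)$. This proves the claim.

### Step 2: choice of the pulse sizes

Put $d_n=\frac14(F_n(e)-G_n(e))$. Then $0<d_n\le\frac14$, and $d_n$ depends only on $\varepsilon_1,\dots,\varepsilon_n$.

We can therefore choose the $\varepsilon_n$ successively, decreasing so fast that $H_1$ is smooth and flat at $0$, and that the tails $\bar\varepsilon_n=\sum_{k>n}\varepsilon_k$ satisfy

$$\bar\varepsilon_n\le d_n,\qquad P\big(|\sin\Theta_n|\le2\bar\varepsilon_n/d_n\big)\le2^{-n-1}. \tag{11}$$

### Step 3: optimal pulses preserve signs

Take any optimal control, strict or not. Let $x^n$ and $y^n=Q_n^{\beta_n}x^n$ be the states at the start and end of $I_n$. The process $S$ of Lemma 7 is a martingale, so

$$EF_n(x^n)\le E\big[G_n(y^n)-k_n(\beta_n)\big].$$

Hence $\beta_n$ a.s. attains the maximum in (10) at $x^n$.

The noise preserves the angle between the state and $e$. So $x^n$ is within angle $\bar\varepsilon_n\le d_n$ of $e$. By the Lipschitz bounds,

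$$F_n(e)-d_n\le F_n(x^n)\le G_n(y^n)\le G_n(e)+d_n+|\beta_n|.$$

Thus $|\beta_n|\ge2d_n$.

With $i=i_n$, write $(x_i^n,x_3^n)=\varrho(\sin\alpha,\cos\alpha)$. Here $|\alpha|\le d_n$ and $\varrho\ge\cos\frac14$. Then $y_i^n=\varrho\sin(\alpha+\beta_n)$, and $d_n\le|\alpha+\beta_n|\le\frac54$. Therefore

$$|y_i^n|\ge d_n/2. \tag{12}$$

Put $s_n=\operatorname{sign}y^n_{i_n}\in\{-1,1\}$. We claim that

$$x^n_{i_n}\ne0\quad\Longrightarrow\quad s_n=\operatorname{sign}x^n_{i_n}. \tag{13}$$

Otherwise $\alpha$ and $\alpha+\beta_n$ have opposite signs. Then the angle $-2\alpha-\beta_n$ is strictly smaller in size than $\beta_n$, and it reaches the mirror image of $y^n$. Since $G_n$ is even, this contradicts maximality.

### Step 4: the record does not determine the last sign

Let $n\ge2$, $i=i_n$ and $j=i_{n-1}$. Then

$$x_j^{n-1}=y_j^n\cos\Theta_n\pm y_i^n\sin\Theta_n,$$

where the sign is deterministic, and $|y_j^n|=|x_j^n|\le\bar\varepsilon_n$. Put $z_n=\pm\operatorname{sign}\sin\Theta_n$, with the same sign.

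By (12) and (13), $s_{n-1}=z_ns_n$ whenever $|\sin\Theta_n|>2\bar\varepsilon_n/d_n$. By (11), with probability at least $3/4$ this holds for all $n\ge2$. Hence

$$E|s_1-z_2\cdots z_ns_n|\le\tfrac12\qquad(n\ge2).$$

Let $\mathcal G_n$ be generated by the increments of $Y$ after $t_{n-1}$. The signs $z_2,\dots,z_{n-1}$ are $\mathcal G_n$-measurable. The sign $z_n$ is symmetric and independent of $(s_n,\mathcal G_n)$. So $E[z_2\cdots z_ns_n\mid\mathcal G_n]=0$, and

$$E\big|E[s_1\mid\mathcal G_n]\big|\le\tfrac12.$$

The $\mathcal G_n$ increase to the $\sigma$-field generated by $Y$. Martingale convergence gives $E|E[s_1\mid Y]|\le\frac12$. Since $|s_1|=1$, the sign $s_1$ is not a function of $Y$. So the control is not strict. This proves (a).

### Step 5: failure from every initial state

Extend the time interval to $[-1,1]$, with $H_1=L=0$ on $[-1,0]$. Add a counter with

$$\mathcal J(t)\sigma=\chi(t)M\sigma M^*+(1-\chi(t))\sigma,\qquad M=|{\uparrow}\rangle\langle{\downarrow}|.$$

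Here $|{\uparrow}\rangle$ is the north pole. The function $\chi$ is smooth with values in $[0,1]$, equals $1$ near $-1$, and vanishes on $[0,1]$. On $[0,1]$ the dynamics are those of part (a).

From any initial state, $\sigma$ at time $0$ is a positive multiple of $|{\uparrow}\rangle\langle{\uparrow}|$ with positive probability. From the north pole, this happens if there is no count in $[-1,0]$. From any other state, it happens if there is exactly one count there and it occurs while $\chi=1$.

Suppose a strict control were optimal. Freeze the whole path of $N$ and the path of $Y$ on $[-1,0]$. For almost every frozen value, what remains is a strict control for the system in (a). Its cost is at least the value of that system at the state reached at time $0$.

On the other hand, by Lemma 7(b) the expected remaining cost equals the expected value function at time $0$. This is at most the expected value for the system in (a), since the controller may ignore $N$. So the remaining control is optimal for almost every frozen value. This gives a strict optimal control from the north pole, contradicting (a). ∎

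## 8. Scope

The positive results require a finite-dimensional state, a control that enters the drift affinely, and a strongly convex control cost. Measurement settings are covered when their rate of change is controlled. Instantaneous switching of the measurement, and problems with no control cost, are not covered.

The examples in Theorem 4 have time-dependent coefficients. I do not know whether a time-independent system satisfying (H1)–(H4) can have an initial state with no strict optimal control.
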